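\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amssymb, amsthm, url}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{A short proof of an inverse sieve theorem of Croot, Mao, and Yip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Croot, Mao, and Yip showed that the integers in $[0,N]$ that lie in a prescribed arithmetic progression of length at most $p^{1/2-\eps}+1$ modulo each of many primes $p\in[y,2y]$ themselves form an arithmetic progression. We give an elementary proof of this theorem, under a page long, by examining three consecutive elements of the sifted set. The proof supplies explicit constants. It also shows that the conclusion survives further sifting by much longer progressions.
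\end{abstract}

\maketitle

\section{Introduction}

A sieve estimates how many integers remain after certain residue classes have been removed. An \emph{inverse} sieve theorem describes what the remaining set looks like. Helfgott and Venkatesh \cite{HV} and Walsh \cite{W1,W2} found algebraic structure in subsets of $\Z^d$ that occupy few classes modulo every prime. Green and Harper \cite{GH} studied inverse questions for the large sieve, and improved the large sieve bound when the permitted classes form arithmetic progressions. For recent work on the quadratic inverse problem, see Croot, Mao, Pohoata, and Yip \cite{CMPY}.

Croot, Mao, and Yip \cite{CMY} found a setting in which the sifted set can be described exactly: if the permitted classes form short arithmetic progressions, then the sifted set is an arithmetic progression. The purpose of this paper is to give a simpler proof of their theorem.

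\subsection{Main results}

The following is \cite[Theorem 1.1]{CMY}. It is stated there with an unspecified absolute constant $C$ and for $N>N_0(\eps)$; we prove it with $C=32$ and $N_0(\eps)=1$.

\begin{theorem}[Croot--Mao--Yip]\label{thm:main}
Let $0<\eps<1/2$, let $N\geq 2$ be an integer, and let $\cP$ be a set of primes in $[y,2y]$, where
\[
(128\log N)^{1/(2\eps)}\ \leq\ y\ \leq\ N
\qquad\text{and}\qquad
|\cP|\ \geq\ \frac{32\,y^{1-2\eps}\log N}{\log y}.
\]
Given arithmetic progressions $R_p\subseteq\Z_p$ with $|R_p|\leq p^{1/2-\eps}+1$ for $p\in\cP$, put
\[
A=\big\{n\in\{0,1,\ldots,N\}:\ n \bmod p\in R_p \text{ for all } p\in\cP\big\}.
\]
Then $A$ is an arithmetic progression, and $|A|\leq (2y)^{1/2-\eps}+1$.
\end{theorem}

The idea of the proof is as follows. If $a<b<c$ are consecutive elements of $A$ with unequal gaps, then the reflection $a+c-b$ of $b$ must have been removed by some prime. That one prime shows that the two gaps satisfy no linear relation with small coefficients. However, they satisfy such a relation modulo every prime in $\cP$, and there are too many primes for both statements to hold. The last counting step is taken from \cite{CMY}. The reflection replaces the remainder of their argument, as we explain in Section~\ref{sec:compare}.

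We also recover \cite[Corollary 1.2]{CMY}. The deduction is the one given there, except that we use the prime number theorem in place of results on primes in short intervals.

\begin{corollary}[Croot--Mao--Yip]\label{cor:all}
In Theorem~\ref{thm:main}, fix $\eps$ and let $\cP$ consist of every prime in $[y,2y]$. Then $|A|\leq(1+o(1))y^{1/2-\eps}$ as $N\to\infty$.
\end{corollary}

\subsection{An extension}

It is remarked after \cite[Theorem 1.1]{CMY} that $A$ remains a progression when it is sifted by short progressions modulo further primes $q$. Our proof allows these further progressions to be much longer than $q^{1/2}$.

\begin{theorem}\label{thm:ext}
In the setting of Theorem~\ref{thm:main}, let $\cQ$ be any set of primes disjoint from $\cP$. For $q\in\cQ$, let $R_q\subseteq\Z_q$ be an arithmetic progression with
\[
|R_q|\ \leq\ \frac{q}{3y^{1/2-\eps}}+1.
\]
Then $A'=\{n\in A:\ n\bmod q\in R_q\text{ for all }q\in\cQ\}$ is an arithmetic progression.
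\end{theorem}

For example, the primes in $[y,2y]\setminus\cP$ may be assigned progressions of length up to $y^{1/2+\eps}/3$. The bound on $|R_q|$ has the correct order of magnitude; see Section~\ref{sec:sharp}.

\medskip

\textbf{Notation.} The letters $p$ and $q$ are reserved for primes, $\Z_p=\Z/p\Z$, and logarithms are natural. The length of a progression is its cardinality. As in \cite{CMY}, the empty set and singletons count as arithmetic progressions.

\textbf{Organization of the paper.} Section~\ref{sec:remarks} compares our argument with earlier work and discusses sharpness. Section~\ref{sec:proof} contains the proofs and can be read independently.

\section{Two remarks concerning Theorems \ref{thm:main} and \ref{thm:ext}}\label{sec:remarks}

\subsection{What is retained from the original proof, and what is removed}\label{sec:compare}\

The only earlier proof of Theorem~\ref{thm:main} that we know of is in \cite[Section 4]{CMY}. It begins by reducing to a symmetric statement (Proposition 4.1 there). Simultaneous Diophantine approximation then shows that a short progression of integers meets a short progression modulo $p$ in a progression (Lemma 4.2), and an induction extends this to all of $\cP$ (Corollary 4.3). A bound on greatest common divisors of linear combinations of elements (Lemma 4.4) gives a covering of the sifted set by progressions, one for each divisor of a fixed element. These are merged by a second induction, which uses Corollary 4.3 and Lemma 4.4 again.

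From the proof of their Lemma 4.4 we retain the idea of counting the prime divisors of small linear combinations of two integers. This count is in the spirit of Gallagher's larger sieve \cite{G}, and we carry it out in full. The reduction, the Diophantine approximation, the intersection lemma, the greatest common divisors, the covering, and both inductions are no longer needed.

Two standard devices also appear. The comparison of three consecutive elements is familiar from the proof that a finite set $X\subseteq\Z$ with $|X+X|=2|X|-1$ is a progression; see \cite[Chapter 1]{N}. The size estimate \eqref{eq:q} below is the one behind uniqueness in rational reconstruction \cite{WGD}, and similar estimates occur in \cite[Lemma 4.2 and Section 5.1]{CMY}. Our contribution is to apply that estimate at the prime that removes $a+c-b$.

\subsection{The bound on $|R_q|$ in Theorem~\ref{thm:ext} is sharp up to a constant}\label{sec:sharp}\

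We use a one-prime version of the example in \cite[Section 3.4]{CMY}. Suppose that $\ell=\lfloor y^{1/2-\eps}\rfloor\geq4$, and take $R_p=\{0,1,\ldots,\ell\}$ for all $p\in\cP$, so that $\{0,1,\ldots,\ell\}\subseteq A$. Let $\cQ=\{q\}$, where $q\geq5$ is a prime outside $\cP$. Put $h=\lceil q/\ell\rceil$, so that $2h\leq(q+3)/2<q$, and let
\[
R_q=h^{-1}\cdot\{0,1,\ldots,h\}\subseteq\Z_q .
\]
Then $0,1\in A'$ and $2\notin A'$. The integer $m=\lceil q/h\rceil$ satisfies $3\leq m\leq\ell$ and $0\leq mh-q<h$, so $m\in A'$. Thus $A'$ is not a progression, although $|R_q|$ is only $\lceil q/\ell\rceil+1$.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:ext}}\label{sec:proof}

We begin with Theorem~\ref{thm:main}. Corollary~\ref{cor:all} and Theorem~\ref{thm:ext} will then be read off from its proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L=\lfloor(2y)^{1/2-\eps}\rfloor\geq1$. Since $y^{2\eps}\geq128\log 2>4$, we have
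\begin{equation}\label{eq:L}
2L^2\ \leq\ 4y^{1-2\eps}\ <\ y\ \leq\ N.
\end{equation}
For $p\in\cP$, write $R_p=\{\alpha_p+ie_p:\ 0\leq i<|R_p|\}$ with $e_p\not\equiv0\pmod p$, and call $i$ the \emph{index} of $\alpha_p+ie_p$. All indices lie in $[0,L]$.

Suppose that $A$ is not an arithmetic progression. Then it has three consecutive elements $a<b<c$ whose gaps $u=b-a$ and $v=c-b$ are different. Let $i_p,j_p,k_p$ be the indices of $a,b,c$ in $R_p$. For all integers $s,t$ we have
\begin{equation}\label{eq:key}
su-tv\ \equiv\ \big(s(j_p-i_p)+t(j_p-k_p)\big)e_p \pmod p.
\end{equation}
Let $B$ be the set of integer pairs $(s,t)\neq(0,0)$ with $|s|,|t|\leq L$, so that $|B|=4L^2+4L\leq8L^2$.

\emph{None of the integers $su-tv$ with $(s,t)\in B$ is zero.} Indeed, $a+c-b$ lies strictly between $a$ and $c$ and differs from $b$, so it is not in $A$. Hence for some $q\in\cP$ its residue $\alpha_q+(i_q+k_q-j_q)e_q$ is not in $R_q$. Thus $i_q+k_q-j_q$ lies outside the closed interval with endpoints $i_q$ and $k_q$, and by symmetry so does $j_q$. That is, $j_q-i_q$ and $j_q-k_q$ are both positive or both negative. If $su=tv$ with $(s,t)\in B$, then $s$ and $t$ are also both positive or both negative, since $u,v>0$. By \eqref{eq:L},
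\begin{equation}\label{eq:q}
0\ <\ \big|s(j_q-i_q)+t(j_q-k_q)\big|\ \leq\ 2L(|R_q|-1)\ <\ q,
\end{equation}
which contradicts \eqref{eq:key} with $p=q$.

\emph{Every $p\in\cP$ divides one of these integers.} To see this, take $(s,t)=(k_p-j_p,\ j_p-i_p)$ in \eqref{eq:key}. If this pair is $(0,0)$, then any pair in $B$ will do.

A nonzero integer $m$ has at most $\log|m|/\log y$ prime divisors in $\cP$. For $(s,t)\in B$ we have $0<|su-tv|\leq L(c-a)<N^2$. Therefore
\[
|\cP|\ <\ 8L^2\cdot\frac{2\log N}{\log y}\ \leq\ \frac{32\,y^{1-2\eps}\log N}{\log y},
\]
contrary to our hypothesis. So $A$ is an arithmetic progression.

To bound its length, we may assume $|A|\geq2$. The common difference $d$ satisfies $1\leq d\leq N$, so at most $\log N/\log y<|\cP|$ primes in $\cP$ divide it. For any other $p\in\cP$, the set $A$ occupies $\min(|A|,p)$ classes modulo $p$, all of them in $R_p$. Since $|R_p|\leq L+1<p$ by \eqref{eq:L}, we obtain $|A|\leq|R_p|\leq(2y)^{1/2-\eps}+1$.
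\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Fix $\eta\in(0,1)$, and note that $y\to\infty$ as $N\to\infty$. We may assume $|A|\geq2$. We have just shown that $|A|\leq|R_p|$ for all $p\in\cP$ with at most
\[
\frac{\log N}{\log y}\ \leq\ \frac{y^{2\eps}}{\log y}\ =\ o\bigg(\frac{y}{\log y}\bigg)
\]
exceptions. The prime number theorem, $\pi(x)\sim x/\log x$, gives $(\eta+o(1))y/\log y$ primes in $[y,(1+\eta)y]$. For large $N$ one of them is not an exception, so $|A|\leq((1+\eta)y)^{1/2-\eps}+1$. Since $\eta$ is arbitrary, the corollary follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Define indices in $R_q$ for $q\in\cQ$ as before, and repeat the proof of Theorem~\ref{thm:main} with three consecutive elements of $A'$. The congruence \eqref{eq:key} holds for every prime in $\cP\cup\cQ$. The only change is that the prime $q$ that removes $a+c-b$ may now belong to $\cQ$. In that case \eqref{eq:q} still holds, because
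\[
2L(|R_q|-1)\ \leq\ 2\sqrt2\,y^{1/2-\eps}\cdot\frac{q}{3y^{1/2-\eps}}\ <\ q.
\]
Counting the primes in $\cP$ gives the same contradiction.
\end{proof}

\end{document}
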